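\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,right=2.5cm,left=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Counting integers in Littlewood's conjecture]{A short proof of a lower bound for the number of integers in Littlewood's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for all $(\alpha,\beta)\in\R^2$ outside a single set of Hausdorff dimension zero, all $\varepsilon>0$ and all large $N$, at least $c(\log N)^2$ integers $n\in[1,N]$ satisfy $n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon$, where $c=c(\alpha,\beta,\varepsilon)>0$. This contains S. Usuki's lower bound of order $\log N$, as well as his later improvement of it, and has a much shorter proof. The only deep input is the one he uses, the measure rigidity theorem of M. Einsiedler, A. Katok and E. Lindenstrauss.
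\end{abstract}

\maketitle

\section{Introduction}

\subsection{Littlewood's conjecture and the counting problem}

Let $\langle x\rangle$ be the distance from $x\in\R$ to the nearest integer. The central open problem of multiplicative Diophantine approximation is the following.

\begin{conj}[Littlewood]\label{littlewood}
All $(\alpha,\beta)\in\R^2$ satisfy $\liminf_{n\to\infty}n\langle n\alpha\rangle\langle n\beta\rangle=0$.
\end{conj}

J.W.S. Cassels and H.P.F. Swinnerton-Dyer \cite{CSD55} proved it for pairs from one cubic field. A.D. Pollington and S. Velani \cite{PV00} proved it for large sets of pairs of badly approximable numbers. M. Einsiedler, A. Katok and E. Lindenstrauss \cite{EKL06} showed that the counterexamples form a set of Hausdorff dimension zero.

Our subject is the number of solutions. For $v=(\alpha,\beta)\in\R^2$, $\varepsilon>0$ and $N\in\N=\{1,2,\dots\}$, put
$$
L_v(\varepsilon,N)=\bigl|\{n\in\{1,\dots,N\}\mid n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon\}\bigr|.
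$$
Counting results for pairs that are typical for some measure can be found in \cite{WY81,PVZZ22,BFG22}. S. Usuki obtained one with an exceptional set of small Hausdorff dimension.

\begin{thm}[{\cite[Theorem 1.3]{Usu22}}]\label{usuki}
There are constants $C>0$ and $0<\varepsilon_0<1$ with the following property. For each $0<\gamma<1/2$ there is a set $Z(\gamma)\subset\R^2$ with $\dim_HZ(\gamma)\leq15\sqrt\gamma$ such that
$$
\liminf_{N\to\infty}\frac{L_v(\varepsilon,N)}{\log N}\geq C\gamma\varepsilon
\qquad\text{for all } v\in\R^2\setminus Z(\gamma)\text{ and }0<\varepsilon<\varepsilon_0.
$$
\end{thm}

In \cite{Usu24} he raised the order to $(\log N/\log\log N)^2$, again relying on the dimension estimate of \cite{Usu22}. The purpose of this paper is to give a simpler proof of Theorem \ref{usuki}. The proof yields a stronger statement.

\begin{thm}\label{main}
There is a set $Z\subset\R^2$ with $\dim_HZ=0$ such that
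$$
\liminf_{N\to\infty}\frac{L_v(\varepsilon,N)}{(\log N)^2}>0
\qquad\text{for all } v\in\R^2\setminus Z\text{ and }\varepsilon>0.
$$
\end{thm}

For $v\notin Z$ the lower limit in Theorem \ref{usuki} is therefore $+\infty$. So Theorem \ref{usuki} holds with $Z(\gamma)=Z$ for every $\gamma$, and with any $C$ and $\varepsilon_0$. The main theorem of \cite{Usu24} follows in the same way.

The order $(\log N)^2$ is best possible. Indeed, the set of $v\in[0,1]^2$ for which a given $n\geq2$ is a solution has area $O_\varepsilon(n^{-1}\log n)$, so by Fatou's lemma the lower limit in Theorem \ref{main} is finite almost everywhere.

\subsection{The diagonal action and measure rigidity}

We view $X=\SL(3,\R)/\SL(3,\Z)$ as the space of unimodular lattices in $\R^3$. Norms, distances and diameters in $\R^2$ and $\R^3$ refer to the supremum norm $\|\cdot\|$. For $s,t\in\R$ and $v=(\alpha,\beta)$, put
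$$
a_{s,t}=\begin{pmatrix}2^{-s-t}&0&0\\0&2^s&0\\0&0&2^t\end{pmatrix},\qquad
\tau_v=\begin{pmatrix}1&0&0\\\alpha&1&0\\\beta&0&1\end{pmatrix},\qquad
x_v=\tau_v\Z^3\in X.
$$
Let $A=\{a_{s,t}\mid s,t\in\R\}$ and $a=a_{1/3,1/3}$. Then $\tau_{v+w}=\tau_v\tau_w$ and
\begin{equation}\label{conjugation}
a_{s,t}\tau_va_{s,t}^{-1}=\tau_{(2^{2s+t}\alpha,\,2^{s+2t}\beta)},\qquad a\tau_va^{-1}=\tau_{2v}.
\end{equation}
We use the following theorem, in which $h_\mu$ denotes measure-theoretic entropy.

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.4]{EKL06}}]\label{rigidity}
If an $A$-invariant and $A$-ergodic probability measure $\mu$ on $X$ has $h_\mu(g)>0$ for some $g\in A$, then its support is not compact.
\end{thm}

Everything else we use is textbook material: Mahler's compactness criterion, weak convergence of measures, and basic properties of entropy.

\subsection{The time spent outside a compact set}

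For a compact set $K\subset X$, a number $0<\eta\leq1/3$ and $T\in\N$, put
$$
D_v(K,\eta,T)=\area\{(s,t)\in[\eta T,T]^2\mid a_{s,t}x_v\notin K\}.
$$
The dynamical part of the proof says that this area can be small only for few $v$. A set is {\it $r$-separated} if its distinct points are at distance at least $r$.

\begin{thm}\label{few}
Let $K\subset X$ be compact and $0<\eta\leq1/3$. There is $\kappa>0$ such that, for all large $T\in\N$, every $2^{-T}$-separated subset of
$$
B_T=\{v\in[0,1]^2\mid D_v(K,\eta,T)\leq\kappa T^2\}
$$
has at most $2^{13\eta T}$ elements.
\end{thm}

The proof in \cite{Usu22} studies the limits of the empirical measures of each individual orbit. Limits of large entropy and limits that lose mass require two different counting arguments. The remaining orbits are then covered by means of Bowen's estimate for the number of words of small entropy. Two changes let us avoid this division into three cases.

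First, for a suitable $K$, the area $D_v$ is at most the number of solutions. So the orbit of a pair with few solutions spends nearly all its time in one fixed compact set, and only compactly supported limit measures occur. We need no compactification of $X$, no estimate of the Haar component of a limit, and no volume computation in $X$.

Second, we average over a whole separated set of such pairs before taking a limit. The entropy of this one limit measure bounds the size of the set directly. This replaces the reduction to a $\Z^2$-action, the open covers and the word counting of \cite[Section 3]{Usu22}. We neither use nor reprove the dimension estimate \cite[Theorem 1.8]{Usu22} obtained there.

Several ingredients come from earlier work. The triangles of Section \ref{counting}, and the idea of producing solutions as multiples of a short vector, are in \cite[Section 2.3]{Usu22} and \cite[Section 3]{Usu24}. What we add is that, away from the coordinate axes, the multiples coming from all the triangles can be counted together without repetition. Restricting to a strip of width $\eta T$ is also an idea of \cite{Usu22}. The plan of contradicting Theorem \ref{rigidity} with a compactly supported measure is that of \cite{EKL06}. Building the measure from separated sets is Misiurewicz's method \cite{Mis76}. Lemma \ref{itinerary} is a variant of \cite[Lemma 3.5]{Usu22} and of covering lemmas in \cite{ELMV12,LSS19}; in \cite[Section 2]{LSS19} such a lemma is combined with Misiurewicz's method for a one-parameter flow.

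In Section \ref{counting} we deduce Theorem \ref{main} from Theorem \ref{few}, which is proved in Section \ref{dynamics}.

\section{Excursions to the cusp and Littlewood's conjecture}\label{counting}

\subsection{Pairs with few solutions}

The following inequality is the only link we need between orbits and solutions.

\begin{prop}\label{area}
For every $\varepsilon>0$ there is a compact set $K\subset X$ such that
$$
D_v(K,\eta,T)\leq L_v(\varepsilon,8^T)
$$
for all $v\in\R^2$, $0<\eta\leq1/3$ and $T\in\N$ with $T^2\leq2^{\eta T}$.
\end{prop}

Granting this and Theorem \ref{few}, we prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varepsilon>0$, and let $Z_\varepsilon$ be the set of $v\in[0,1]^2$ with $\liminf_{N}L_v(\varepsilon,N)/(\log N)^2=0$. Take $K$ from Proposition \ref{area}, any $0<\eta\leq1/3$, and then $\kappa$ and $B_T$ from Theorem \ref{few}.

Let $v\in Z_\varepsilon$. Rounding $N$ down to a power of $8$, we find infinitely many $T$ with $L_v(\varepsilon,8^T)\leq\kappa T^2$. By Proposition \ref{area}, $v$ lies in infinitely many $B_T$. For large $T$, the balls of radius $2^{-T}$ about a maximal $2^{-T}$-separated subset of $B_T$ cover $B_T$, and there are at most $2^{13\eta T}$ of them. Since $\sum_T2^{13\eta T}2^{-dT}<\infty$ for every $d>13\eta$, we get $\dim_HZ_\varepsilon\leq13\eta$. As $\eta$ is arbitrary, $\dim_HZ_\varepsilon=0$.

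Finally, $L_v(\varepsilon,N)$ is $\Z^2$-periodic in $v$ and nondecreasing in $\varepsilon$. Hence $Z=\bigcup_{j\in\N}(Z_{1/j}+\Z^2)$ has the required properties.
\end{proof}

\subsection{Counting multiples of short vectors}

A primitive vector that is short on a region of area $r$ will supply $\lceil r\rceil$ solutions of its own.

\begin{proof}[Proof of Proposition \ref{area}]
Choose $0<\delta\leq1/2$ so small that
\begin{equation}\label{delta}
\delta^3(1+\ell^2)^3\,2^{-\ell}<\varepsilon\qquad\text{for all }\ell\geq0.
\end{equation}
Let $K$ be the set of lattices with no nonzero vector of norm less than $\delta$. It is compact by Mahler's criterion.

If $(s,t)\in[\eta T,T]^2$ and $a_{s,t}x_v\notin K$, then $x_v$ has a primitive vector $z=(n,y_1,y_2)$ with $n\geq0$ and
\begin{equation}\label{short}
n<\delta2^{s+t},\qquad|y_1|<\delta2^{-s},\qquad|y_2|<\delta2^{-t}.
\end{equation}
Here $n$, $y_1-n\alpha$ and $y_2-n\beta$ are integers, so $z\neq0$ forces $n\geq1$. For each primitive $z\in x_v$ with $n\geq1$, let $r(z)$ be the area of the set of $(s,t)\in[\eta T,T]^2$ satisfying \eqref{short}. Consider the pairs $(z,k)$ with $k\in\N$ and $k\leq\lceil r(z)\rceil$. Their number is at least $\sum_zr(z)\geq D_v(K,\eta,T)$. It suffices to show that the integers $kn$ attached to these pairs are distinct, and that each is counted by $L_v(\varepsilon,8^T)$.

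For such a pair, $k\leq T^2\leq2^{\eta T}$, and \eqref{short} holds at some point of $[\eta T,T]^2$. Therefore
$$
kn\leq8^T,\qquad|ky_1|<1/2,\qquad|ky_2|<1/2.
$$
At most one vector of $x_v$ has a given first coordinate and its other two coordinates in $(-1/2,1/2)$. So $kn$ determines $kz$. Since $z$ is primitive, $kz$ determines $(z,k)$. This proves distinctness.

We also see that $kn\langle kn\alpha\rangle\langle kn\beta\rangle=k^3n|y_1y_2|$, which is less than $\varepsilon$ if $y_1y_2=0$. Otherwise write $n|y_1y_2|=\delta^32^{-\ell}$. Taking logarithms to base $2$ shows that \eqref{short} defines a right triangle in the $(s,t)$-plane with both legs of length $\ell>0$. Hence $k\leq1+\ell^2/2$, and $k^3n|y_1y_2|<\varepsilon$ by \eqref{delta}.
\end{proof}

\section{Proof of Theorem \ref{few}}\label{dynamics}

In this section logarithms and entropies are taken to base $2$. Suppose that the theorem fails for some $K$ and $\eta$. Then, along some sequence of integers $T\to\infty$, there are $2^{-T}$-separated sets $E_T\subset[0,1]^2$ with
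\begin{equation}\label{assumption}
\log|E_T|>13\eta T\qquad\text{and}\qquad\max_{v\in E_T}D_v(K,\eta,T)=o(T^2).
\end{equation}
Choose
$$
v\in E_T,\qquad(s,t)\in[\eta T,2\eta T]^2,\qquad I\in\{1,\dots,T\}
$$
independently and uniformly at random. Put $g=a_{s,t}$, and let $\mu_T$ be the distribution of the point $a^Igx_v\in X$.

\begin{lem}\label{limit}
Along a subsequence, $\mu_T$ converges weakly to an $A$-invariant probability measure $\mu$ with $h_\mu(a)=0$.
\end{lem}

\begin{proof}
We have $a^Ig=a_{s+I/3,\,t+I/3}$, and both indices lie in $[\eta T,T]$ because $\eta\leq1/3$. Conditioning on $v$ and $I$ gives
\begin{equation}\label{tight}
\mu_T(X\setminus K)\leq(\eta T)^{-2}\max_{v\in E_T}D_v(K,\eta,T)\longrightarrow0.
\end{equation}
So a subsequence converges weakly to a probability measure $\mu$ with $\mu(K)=1$. Applying a fixed element of $A$ to $\mu_T$ amounts to translating the square $[\eta T,2\eta T]^2$ by a fixed vector, which changes $\mu_T$ by $O(1/T)$ in total variation. Thus $\mu$ is $A$-invariant.

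The support of $\mu$ is compact and $A$-invariant. By Theorem \ref{rigidity}, the $A$-ergodic components $\nu$ of $\mu$ have $h_\nu(a)=0$. Now the entropy of a measure invariant under a continuous map of a compact metric space is the average of the entropies of its ergodic components \cite[Theorem 8.4]{Wal82}. Decomposing each $\nu$ into $a$-ergodic components gives the $a$-ergodic decomposition of $\mu$, so $h_\mu(a)=0$.
\end{proof}

We pass to this subsequence and choose a partition adapted to $\mu$. Since $\SL(3,\Z)$ is discrete and $K$ is compact, there is $0<\rho<1$ such that $\tau_wx\neq x$ whenever $x\in K$ and $0<\|w\|\leq2\rho$. The set $\{w\mid\rho\leq\|w\|\leq2\rho\}$ is compact, so every small enough open ball $O$ about a point of $K$ is disjoint from $\tau_wO$ for all $w$ in this set. We can choose the radius so that $\mu(\partial O)=0$. Cover $K$ by finitely many such balls $O_1,\dots,O_q$, and put
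$$
P_j=O_j\setminus\bigcup_{i<j}O_i\quad(1\leq j\leq q),\qquad P_0=X\setminus\bigcup_{j}O_j\subset X\setminus K.
$$
The elements of the partition $\cP=\{P_0,\dots,P_q\}$ have $\mu$-null boundaries, and
\begin{equation}\label{thin}
j\neq0,\quad x\in P_j,\quad\tau_wx\in P_j,\quad\|w\|\leq2\rho\quad\Longrightarrow\quad\|w\|\leq\rho.
\end{equation}
For $i\in\N$, define $\xi_i\in\{0,\dots,q\}$ by $a^igx_v\in P_{\xi_i}$. The next lemma bounds the number of $v$ that share an itinerary.

\begin{lem}\label{itinerary}
Fix $g$, and a word $(j_1,\dots,j_T)\in\{0,\dots,q\}^T$ with $b$ zeros. At most $(2/\rho)^2\,2^{12\eta T}4^b$ points $v\in E_T$ satisfy $(\xi_1,\dots,\xi_T)=(j_1,\dots,j_T)$.
\end{lem}

\begin{proof}
For each such $v$ write $g\tau_vg^{-1}=\tau_w$, and let $F$ be the set of the resulting $w$. By \eqref{conjugation}, the map $v\mapsto w$ stretches each coordinate by a factor between $1$ and $2^{6\eta T}$. So $F$ is $2^{-T}$-separated, and it can be cut into at most $(2/\rho)^2\,2^{12\eta T}$ pieces of diameter at most $\rho$.

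For $i=1,\dots,T$ in turn, we lower the bound on the diameters from $\rho2^{1-i}$ to $\rho2^{-i}$. If $j_i=0$, we do this by cutting each piece into four. If $j_i\neq0$, no cutting is needed. Indeed, let $w,w'$ lie in one piece and correspond to $v,v'$. The points
$$
a^igx_v\qquad\text{and}\qquad a^igx_{v'}=\tau_{2^i(w'-w)}\,a^igx_v
$$
both lie in $P_{j_i}$, and $\|2^i(w'-w)\|\leq2\rho$. By \eqref{thin}, $\|w'-w\|\leq\rho2^{-i}$.

At the end, the number of pieces has grown by a factor of at most $4^b$. Each has diameter less than $2^{-T}$, so it contains at most one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Write $H$ for Shannon entropy and $\xi=(\xi_1,\dots,\xi_T)$. The expected number of zeros in $\xi$ is $T\mu_T(P_0)$, which is $o(T)$ by \eqref{tight}. Taking logarithms and expectations in Lemma \ref{itinerary}, we get $H(v\mid\xi,g)\leq12\eta T+o(T)$. Since $\xi$ is a function of $(v,g)$, and conditioning does not increase entropy,
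\begin{equation}\label{lower}
\log|E_T|=H(v\mid g)=H(\xi\mid g)+H(v\mid\xi,g)\leq H(\xi)+12\eta T+o(T).
\end{equation}

We claim that $H(\xi)=o(T)$. For $m\in\N$ and a probability measure $\nu$ on $X$, put
$$
\cP^m=\bigvee_{l=0}^{m-1}a^{-l}\cP,\qquad\Delta_m(\nu)=H_\nu(\cP^{m+1})-H_\nu(\cP^m)\geq0.
$$
Apply the chain rule to $(\xi_1,\dots,\xi_{T+m})$ and drop some of the conditions. This gives
\begin{align*}
H(\xi)&\leq m\log|\cP|+\sum_{i=1}^TH(\xi_{i+m}\mid\xi_i,\dots,\xi_{i+m-1})\\
&=m\log|\cP|+T\,H(\xi_{I+m}\mid\xi_I,\dots,\xi_{I+m-1},I)\\
&\leq m\log|\cP|+T\,\Delta_m(\mu_T).
\end{align*}
In the last step we dropped the condition $I$ and used that $(\xi_I,\dots,\xi_{I+m})$ is the itinerary of the point $a^Igx_v$, whose distribution is $\mu_T$.

As $\mu$ is $a$-invariant, the elements of every $\cP^m$ have $\mu$-null boundaries. Hence $\Delta_m(\mu_T)\to\Delta_m(\mu)$, and $\limsup_TH(\xi)/T\leq\Delta_m(\mu)$ for every $m$. Averaging over $m=1,\dots,M$ and using Lemma \ref{limit}, we obtain
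$$
\limsup_T\frac{H(\xi)}{T}\leq\frac{H_\mu(\cP^{M+1})}{M}\xrightarrow[M\to\infty]{}h_\mu(a,\cP)\leq h_\mu(a)=0.
$$
This proves the claim. Now \eqref{lower} gives $\log|E_T|\leq12\eta T+o(T)$, which contradicts \eqref{assumption}.
\end{proof}

\end{document}
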